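\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\essrng}{ess\,rng}

\begin{document}

\title[Embeddings of Nakano spaces]{A short proof of the rigidity of embeddings of Nakano spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

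\begin{abstract}
  We give a short proof of Ben Yaacov's theorem that an isometric lattice
  embedding between Nakano spaces of dimension at least two is, after a
  change of density, an extension by zeros.

  We first show that the embedding respects the modular functional, by
  comparing a given vector with a disjoint one on whose support the
  exponent is almost constant.
  The form of the embedding is then read off.

  The same comparison yields explicit formulae which define the modular
  functional in the language of Banach lattices.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Nakano space} consists of the measurable functions $f$ for which
the modular functional $\Theta(f)=\int |f(x)|^{p(x)}\,d\mu$ is finite, the
exponent $p\geq 1$ being a bounded measurable function.
On the face of it, the norm records only the level set $\Theta=1$.
In answer to questions arising from Poitevin's thesis \cite{Poi},
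Ben Yaacov \cite{BY} showed that in dimension at least two the norm and the
order determine the exponent and the whole of $\Theta$, and that lattice
isometric embeddings preserve both.
His argument has three stages.
\begin{itemize}
\item After a density change, the embedding is extended to all measurable
  functions, and the extension is shown to commute with Borel functions of
  several variables \cite[Lemma~1.6]{BY}.
\item This calculus is applied to a curve in the unit sphere built from the
  functions $t^{1/p}$ and $(1-t)^{1/p}$.
  Differentiation under the integral sign, followed by an analysis of both
  endpoints, identifies the exponent and the measure
  \cite[Lemma~1.8]{BY}.
  Preservation of $\Theta$ is a corollary.
\item Definability of $\Theta$ is deduced from Poitevin's axiomatisability
  theorem, by means of continuous versions of Beth's theorem and of a
  preservation theorem \cite[Appendix~A]{BY}.
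\end{itemize}

Here we begin with $\Theta$.
If two vectors are disjoint and their sum has norm one, then whatever an
embedding adds to the modular functional of one, it must take from that of
the other.
Given the first vector, we are free to choose the second with an almost
constant exponent, and we shall see that such a vector can gain almost
nothing.
No functional calculus and no differentiation are needed.

Section~\ref{sec:FA} carries this out, using only elementary integration
and the Weierstrass approximation theorem.
It contains a complete proof of the main result of \cite{BY}, which is
Theorem~1.10 there and Theorem~\ref{thm:Main} below:

\begin{thm*}
  Suppose that $L_{p(\cdot)}(X,\fB,\mu)$ has dimension at least two, and
  that $\theta$ embeds it isometrically, as a Banach lattice, in
  $L_{q(\cdot)}(Y,\fC,\nu)$.
  After a density change on $Y$, the measurable subsets of $X$ can be
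  identified with subsets of $Y$ so that $\mu=\nu\rest_\fB$,
  $p=q\rest_X$, and $\theta$ extends each function by zero.
\end{thm*}

In Section~\ref{sec:Def} we write the same argument as a formula.
This replaces the third stage above and gives \cite[Theorem~3.1]{BY} with
an explicit rate:

\begin{thm*}
  On the unit balls of Nakano spaces of dimension at least two with
  exponent bounded by $r$, the functional $\Theta$ is approximated to
  within $2(2^{r/n}-1)$ both by an explicit $\sup$-definable predicate and
  by an explicit $\inf$-definable predicate of the Banach lattice language.
\end{thm*}

Model completeness for atomless spaces follows, as in \cite{BY}, from
Poitevin's quantifier elimination.
We do not revisit the results of \cite{BY} on perturbations.

For constant exponents the description of embeddings belongs to the
classical theory of Lamperti \cite{Lam}.
Surjective isometries of Nakano spaces were studied by Jamison, Kami\'nska
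and Lin \cite{JKL}.
Ben Yaacov records that a special case of his Lemma~1.8 was found
independently by Poitevin and Raynaud \cite[Lemma~6.1]{PR}.
The ideas we borrow are credited where they are used.

\section{The functional analysis}
\label{sec:FA}

\subsection{Nakano spaces and density changes}

We work in the generality of \cite{BY}.

\begin{conv}
  Measure spaces $(X,\fB,\mu)$ are \emph{strictly localisable}: there is a
  partition of $X$ into sets $X_i$ of finite measure, called a
  \emph{witness}, such that $A\subseteq X$ is measurable if and only if
  every $A\cap X_i$ is, and then $\mu(A)=\sum_i\mu(A\cap X_i)$.
  Functions are real-valued, and both functions and sets are taken modulo
  null sets.
  Exponents take values in $[1,r]$ for some fixed $r<\infty$.
\end{conv}

We write $L_0(X)$ for the vector lattice of measurable functions, and
$\supp f=\{f\neq0\}$.
Two functions are \emph{disjoint} if their supports are.
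Any family of pairwise disjoint functions $g_j\in L_0(X)$ has a sum in
$L_0(X)$: on each member of a witness only countably many $g_j$ are
non-zero, and we add those.
A statement which holds almost everywhere on each $\supp g_j$ then holds
almost everywhere on the support of the sum.

The Nakano space $N=L_{p(\cdot)}(X,\fB,\mu)$ is the Banach lattice of all
$f\in L_0(X)$ with $\Theta(f)=\int|f|^p\,d\mu<\infty$.
The norm of $f\neq0$ is the unique $a>0$ with $\Theta(f/a)=1$.
Clearly $\Theta$ is additive on disjoint functions.
If $\|u\|=1$ then $\Theta(au)$ is the mean of $a^p$ for the probability
measure $|u|^p\,d\mu$.
Hence
\begin{equation}
  \label{eq:Between}
  c\leq p\leq d \text{ on } \supp f
  \quad\Longrightarrow\quad
  \Theta(f) \text{ lies between } \|f\|^c \text{ and } \|f\|^d.
\end{equation}
In particular $\|f_n\|\to0$ if and only if $\Theta(f_n)\to0$, so norm
convergence implies convergence in measure.
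By dominated convergence, the simple functions in $N$ are dense, and every
$f\in N$ is the sum in norm of the countably many non-zero $f\chi_{X_i}$.

A \emph{density change} replaces $d\mu$ with $\zeta\,d\mu$, where
$0<\zeta<\infty$ is measurable, and each $f$ with $\zeta^{-1/p}f$.
The new measure is strictly localisable (split each $X_i$ according to the
integer part of $\zeta$) and has the same null sets.
The map $f\mapsto\zeta^{-1/p}f$ is a vector lattice isomorphism between the
two Nakano spaces which respects the modular functional, and therefore the
norm.

\subsection{Preservation of the modular functional}

The norm detects lower bounds on the exponent.

\begin{lem}
  \label{lem:Contact}
  Let $u,v\in N$ be disjoint unit vectors and let $c\geq1$.
  Then $p\geq c$ on $\supp u$ if and only if $\|v+au\|=1+O(a^c)$ as
  $a\to0^+$.
\end{lem}
\begin{proof}
  We have $\Theta(v+au)=1+\Theta(au)\geq1$, so \eqref{eq:Between} gives
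  \begin{equation}
    \label{eq:Contact}
    1\leq\|v+au\|\leq 1+\Theta(au)\leq\|v+au\|^r.
  \end{equation}
  The condition on the norm therefore says that
  $a^{-c}\Theta(au)=\int a^{p-c}|u|^p\,d\mu$ stays bounded as $a\to0^+$.
  If $p\geq c$ on $\supp u$, this integral is at most $1$ for $a\leq 1$.
  Otherwise it tends to infinity, by monotone convergence on $\{p<c\}$.
\end{proof}

For the rest of this section, $\dim N\geq2$, $N'=L_{q(\cdot)}(Y,\fC,\nu)$
is a Nakano space with modular functional $\Theta'$, and
$\theta\colon N\to N'$ is an isometric embedding of Banach lattices.
In particular $\theta$ preserves disjointness.
Since $\dim N\geq 2$, we can split $X$ into two sets of positive measure,
and accordingly write $N=N_0\oplus N_1$ as a sum of two disjoint non-zero
bands.

\begin{prp}
  \label{prp:Modular}
  If $\|f\|\leq1$ then $\Theta'(\theta f)=\Theta(f)$.
\end{prp}
\begin{proof}
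  The function $\Delta=\Theta'\circ\theta-\Theta$ is additive on disjoint
  vectors and vanishes on the unit sphere.
  Let $f$ lie in the unit ball of $N_0$, and let $\varepsilon>0$.
  Choose a unit vector $u\in N_1$ such that $c\leq p\leq c+\varepsilon$ on
  $\supp u$ for some $c\geq1$, and any unit vector $v\in N_0$.
  By Lemma~\ref{lem:Contact}, applied first to $u,v$ and then to
  $\theta u,\theta v$, we have $q\geq c$ on $\supp\theta u$.

  By continuity there is $a\in[0,1]$ with $\Theta(f)+\Theta(au)=1$, that
  is, $\|f+au\|=1$.
  Using \eqref{eq:Between} in both spaces,
  \begin{equation}
    \label{eq:Key}
    -\Delta(f)=\Delta(au)\leq a^c-a^{c+\varepsilon}\leq\varepsilon,
  \end{equation}
  the last step because
  $a^c(1-a^\varepsilon)\leq\varepsilon a|\ln a|\leq\varepsilon$ for
  $0<a\leq 1$.
  Thus $\Delta\geq0$ on the unit ball of $N_0$, and by symmetry on that of
  $N_1$.
  But then also $\Delta(f)=-\Delta(au)\leq0$.
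  So $\Delta$ vanishes on the unit ball of $N_0$, likewise on that of
  $N_1$, and by additivity on that of $N$.
\end{proof}

\begin{rmk*}
  Two disjoint vectors whose modular functionals add up to one, and the
  use of small coefficients to obtain one inequality between the
  exponents, already occur in \cite[Lemma~1.8]{BY}.
  Almost constant exponents are used for approximation in
  \cite[Appendix~B]{BY}.
  Henson and Raynaud \cite[Section~4]{HR} also estimate the norm of a
  small disjoint perturbation, in their study of isometries of modular
  direct sums.
  What shortens the proof here is the free choice of $u$ in
  \eqref{eq:Key}, which makes it unnecessary to transport $p$ to $Y$.
\end{rmk*}

For $f\in N$ define a finite Borel measure on $[1,r]$ by
$m_f(E)=\int_{\{p\in E\}}|f|^p\,d\mu$, and define $m'_g$ for $g\in N'$ in
the same way.

\begin{cor}
  \label{cor:Distribution}
  For every $f\in N$ we have $m'_{\theta f}=m_f$.
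  In particular $\Theta'(\theta f)=\Theta(f)$, and if $c\leq p\leq d$ on
  $\supp f$ then $c\leq q\leq d$ on $\supp\theta f$.
\end{cor}
\begin{proof}
  Fix $b>0$ with $\|bf\|\leq1$.
  Since $\Theta(af)=\int a^t\,dm_f(t)$, and similarly in $N'$,
  Proposition~\ref{prp:Modular} shows that the two measures give the same
  integral to $t\mapsto b^t2^{-kt}$ for every integer $k\geq0$.
  These functions span a dense subspace of $C[1,r]$, because polynomials
  in $2^{-t}$ are dense by Weierstrass's theorem.
\end{proof}

This use of polynomial approximation is taken from \cite[Section~2]{BY},
where it is traced to \cite[Lemma~3.4.1]{Poi}.

\subsection{The form of an embedding}

What remains is to choose the density, which we do as in
\cite[Lemma~1.9]{BY}.
Since preservation of measure is now immediate, the extension to all
measurable functions is a mere passage to the completion.

\begin{thm}
  \label{thm:Main}
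  Let $\theta\colon L_{p(\cdot)}(X,\fB,\mu)\to L_{q(\cdot)}(Y,\fC,\nu)$ be
  an isometric embedding of Banach lattices whose domain has dimension at
  least two.
  After a density change on $Y$, the following hold.
  \begin{enumerate}
  \item \label{item:Sets}
    If $\mu(A)<\infty$ then $\theta\chi_A$ is the characteristic function
    of a set $\theta A$.
  \item \label{item:Measure}
    For such $A$ we have $\nu(\theta A)=\mu(A)$.
  \item \label{item:Exponent}
    The map $\theta$ extends to a vector lattice embedding
    $\hat\theta\colon L_0(X)\to L_0(Y)$ respecting countable suprema.
    Moreover $\hat\theta1$ is the characteristic function of a set
    $\theta X$, and $\hat\theta p=q\chi_{\theta X}$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let $\{X_i\}$ be a witness for $X$.
  The functions $\theta\chi_{X_i}$ are positive and pairwise disjoint.
  Let $Y_i$ be their supports, $e$ their sum, and $\theta X=\supp e$.
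  Change the density by $\zeta=e^q$ on $\theta X$ and $\zeta=1$ elsewhere,
  so that now $\theta\chi_{X_i}=\chi_{Y_i}$.

  If $A\subseteq X_i$ then $\theta\chi_A$ and $\theta\chi_{X_i\setminus A}$
  are disjoint with sum $\chi_{Y_i}$, so both are characteristic functions.
  For any $A$ of finite measure,
  $\theta\chi_A=\sum_i\theta\chi_{A\cap X_i}$ is therefore a countable sum
  of disjoint characteristic functions.
  This proves \ref{item:Sets}.
  By Corollary~\ref{cor:Distribution},
  $\nu(\theta A)=\Theta'(\theta\chi_A)=\Theta(\chi_A)=\mu(A)$, which is
  \ref{item:Measure}.

  It follows that on the simple functions on $X_i$, the map $\theta$ is
  isometric for the complete metric $\int|f-g|\wedge1$ of convergence in
  measure.
  It thus extends by continuity to a vector lattice embedding
  $\theta_i\colon L_0(X_i)\to L_0(Y_i)$.
  This agrees with $\theta$ on $N\cap L_0(X_i)$, since norm convergence
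  implies convergence in measure.
  It respects countable suprema, since on a finite measure space an
  increasing sequence has supremum $f$ exactly when it tends to $f$ in
  measure.
  Then $\hat\theta f=\sum_i\theta_i(f\chi_{X_i})$ is the required
  extension, and $\hat\theta1=\chi_{\theta X}$.

  Finally, given $\varepsilon>0$, divide $X_i$ into finitely many sets $A$,
  on each of which $p$ takes values in an interval $[c,c+\varepsilon]$.
  On $\theta A$, the function $\hat\theta p$ takes values in this interval
  because $\hat\theta$ is a lattice homomorphism, and $q$ does so by
  Corollary~\ref{cor:Distribution}.
  The sets $\theta A$ cover $Y_i$, so $|\hat\theta p-q|\leq\varepsilon$ on
  $Y_i$.
  Hence $\hat\theta p=q$ on $\theta X$, while $\hat\theta p$ vanishes
  elsewhere.
\end{proof}

To obtain the statement in the introduction, define $\theta A$ for every
$A\in\fB$ by $\chi_{\theta A}=\hat\theta\chi_A$.
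This map respects differences and countable unions.
It also preserves measure, since a set of infinite measure has subsets of
arbitrarily large finite measure.
Once $A$ is identified with $\theta A$, the map $\hat\theta$ is extension by
zeros on simple functions, and hence on all functions, and we have
$\mu=\nu\rest_\fB$ and $p=q\rest_X$.

\begin{cor}
  The essential ranges satisfy $\essrng p\subseteq\essrng q$, with equality
  if $\theta(N)$ generates $N'$ as a band.
\end{cor}
\begin{proof}
  An open set $U$ misses $\essrng p$ if and only if $m_f(U)=0$ for all
  $f\in N$.
  By Corollary~\ref{cor:Distribution} this happens if and only if
  $\chi_{\{q\in U\}}$ is disjoint from $\theta(N)$.
  Both assertions follow.
\end{proof}

\section{Explicit definitions of the modular functional}
\label{sec:Def}

\subsection{The language}

We use continuous logic \cite{BU}.
As in \cite{BY}, a Banach lattice is represented by its closed unit ball, in
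the language $\cL_{Bl}=\{0,-,\frac{x+y}{2},|\cdot|,\|\cdot\|\}$.
We allow formulae to take values in any bounded interval, and call a
predicate \emph{quantifier-free} if it is a uniform limit of quantifier-free
formulae.
Continuous combinations of such predicates are quantifier-free.

The norm of a lattice-linear expression with dyadic coefficients is a
constant multiple of an atomic formula.
If $t_0,t_1$ are two such expressions and $k\geq1$, then
$\bigl\|t_0+\|y\|^kt_1\bigr\|$ is quantifier-free as well.
Indeed, $s\mapsto\|t_0+st_1\|$ has a fixed Lipschitz constant, so it is
uniformly approximated on $[0,1]$ by its linear interpolants at dyadic
points, into which we substitute $s=\|y\|^k$.

\subsection{The formulae}

Put $\alpha(x)=\min(1,\|x\|)^r$ and $\beta(x)=\max(1,\|x\|)^r$.
By \eqref{eq:Between} we have $\alpha\leq\Theta\leq\beta$, with equality on
the unit sphere.
For $x,y\geq0$ we also have, by pointwise comparison,
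\begin{equation}
  \label{eq:Additive}
  \Theta(x\vee y)\leq\Theta(x)+\Theta(y)\leq\Theta(x+y).
\end{equation}
For $n\geq2$ let $\delta_n=2^{r/n}-1$, and for $x,y,z,v$ in the positive
part of the unit ball let
\begin{align*}
  G_n(y,v) & = \bigl[\beta(v+\|y\|^{n-1}y)-\alpha(v)\bigr]^{1/n}, \\
  H_n^-(x,y,v) & = \alpha(x\vee y)-G_n(y,v), \\
  H_n^+(x,z,y,v) & = \beta(x+z)-H_n^-(z,y,v).
\end{align*}
These predicates are quantifier-free.
Quantifying over positive elements costs nothing, as we may replace each
variable with its absolute value.

\begin{lem}
  \label{lem:Formulae}
  In any Nakano space $N$,
  \[
    H_n^-(x,y,v)\leq\Theta(x)\leq H_n^+(x,z,y,v).
  \]
  If $N=N_0\oplus N_1$ is a sum of disjoint non-zero bands and $x$ lies in
  one of them, then
  \[
    \sup_{y,v}H_n^-(x,y,v)\geq\Theta(x)-\delta_n,
    \qquad
    \inf_{z,y,v}H_n^+(x,z,y,v)\leq\Theta(x)+\delta_n.
  \]
\end{lem}
\begin{proof}
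  We claim that $\Theta(y)\leq G_n(y,v)$.
  We may assume that $y=au$, where $a=\|y\|$ and $\|u\|=1$.
  By Jensen's inequality for the measure $u^p\,d\mu$, and then by
  \eqref{eq:Additive},
  \[
    \Theta(y)^n\leq\Theta(a^nu)\leq\Theta(v+a^nu)-\Theta(v)\leq G_n(y,v)^n.
  \]
  Hence $\Theta(x)\geq\Theta(x\vee y)-\Theta(y)\geq H_n^-(x,y,v)$, and
  consequently $\Theta(x)\leq\Theta(x+z)-\Theta(z)\leq H_n^+(x,z,y,v)$.

  Now let $x\in N_0$ and $\varepsilon>0$.
  Choose $u,v\geq0$ and $a,c$ as in the proof of
  Proposition~\ref{prp:Modular}, with $x$ in place of $f$, and let $y=au$.
  By \eqref{eq:Contact}, \eqref{eq:Between} and convexity of $t^r$,
  \[
    G_n(y,v)^n=\|v+a^nu\|^r-1\leq(1+a^{nc})^r-1\leq2^ra^{nc}.
  \]
  Since $a^c\leq a^{c+\varepsilon}+\varepsilon\leq\Theta(y)+\varepsilon$, we
  get $G_n(y,v)\leq a^c+\delta_n\leq\Theta(y)+\varepsilon+\delta_n$.
  Also $\alpha(x\vee y)=1=\Theta(x)+\Theta(y)$, so
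  $H_n^-(x,y,v)\geq\Theta(x)-\varepsilon-\delta_n$.
  This gives the bound on the supremum.
  For the infimum, choose a positive $z\in N_1$ with
  $\Theta(x)+\Theta(z)=1$.
  Then $\beta(x+z)=1$, and we apply the bound on the supremum to $z$.
\end{proof}

A general vector is treated by cutting it in two.
For $x,w$ in the unit ball, let
\begin{align*}
  \varphi_n(x) & = \sup\Bigl[
    H_n^-(|x|\wedge w^+,y_0,v_0)+H_n^-(|x|\wedge w^-,y_1,v_1)\Bigr], \\
  \psi_n(x) & = \inf\Bigl[
    H_n^+\bigl((|x|-w^+)^+,z_0,y_0,v_0\bigr)
    +H_n^+\bigl((|x|-w^-)^+,z_1,y_1,v_1\bigr)\Bigr],
\end{align*}
where the supremum and the infimum are taken over all variables other
than $x$.

\begin{thm}
  \label{thm:Definable}
  On the unit ball of every Nakano space of dimension at least two,
  \[
    \Theta-2\delta_n\leq\varphi_n\leq\Theta\leq\psi_n\leq\Theta+2\delta_n.
  \]
  Thus $\Theta$ is uniformly $\sup$-definable and uniformly
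  $\inf$-definable in $\cL_{Bl}$ in this class.
\end{thm}
\begin{proof}
  The vectors $|x|\wedge w^\pm$ have sum at most $|x|$, and the vectors
  $(|x|-w^\pm)^+$ have supremum $|x|$.
  So \eqref{eq:Additive} and the first part of Lemma~\ref{lem:Formulae}
  give $\varphi_n\leq\Theta\leq\psi_n$.
  Write $|x|=x_0+x_1$ according to a decomposition $N=N_0\oplus N_1$ into
  disjoint non-zero bands, and take $w=x_0-x_1$.
  Each of the two pairs then consists of $x_0$ and $x_1$, and the second
  part of the lemma gives the outer inequalities.
\end{proof}

Let $\varphi_\Theta=\lim\varphi_n=\lim\psi_n$.
Substituting $\varphi_\Theta$ for $\Theta$ shows that the theory of this
class in $\cL_{Bl}\cup\{\Theta\}$ is axiomatised by its $\cL_{Bl}$-theory
together with $\Theta=\varphi_\Theta$, and the same holds for any subclass.
This completes the proof of \cite[Theorem~3.1]{BY}.
In dimension one, $\Theta$ is a power of the norm, so $\Theta$ is definable
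in every individual Nakano space.

Our last statement, which is \cite[Theorem~3.3]{BY}, is the only one to rely
on a quoted theorem about Nakano spaces.
Fix a non-empty compact set $K\subseteq[1,r]$.
Let $T_K$ and $T_K^\Theta$ be the theories of the atomless Nakano spaces
with $\essrng p=K$, in $\cL_{Bl}$ and in $\cL_{Bl}\cup\{\Theta\}$
respectively.

\begin{fct}[{\cite[Theorem~3.9.4]{Poi}, as formulated in \cite[Section~2]{BY}}]
  Every formula is equivalent modulo $T_K^\Theta$ to a quantifier-free
  predicate of $\cL_{Bl}\cup\{\Theta\}$.
\end{fct}

\begin{cor}
  The theory $T_K$ is model complete.
\end{cor}
\begin{proof}
  Interpreting $\Theta$ as $\varphi_\Theta$ turns each model of $T_K$ into
  a model of $T_K^\Theta$.
  An embedding between models of $T_K$ cannot decrease $\varphi_n$ or
  increase $\psi_n$, so it preserves $\varphi_\Theta$.
  By quantifier elimination it is elementary.
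\end{proof}

\begin{thebibliography}{JKL}

\bibitem[BY]{BY}
I.~Ben Yaacov, \emph{Modular functionals and perturbations of Nakano
spaces}, J. Log. Anal. \textbf{1} (2009), arXiv:0802.4285.
Statement numbers refer to the arXiv version.

\bibitem[BU]{BU}
I.~Ben Yaacov and A.~Usvyatsov, \emph{Continuous first order logic and
local stability}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5213--5259.

\bibitem[HR]{HR}
C.~W. Henson and Y.~Raynaud, \emph{Asymptotically Hilbertian modular Banach
spaces: examples of uncountable categoricity}, arXiv:1606.03122.

\bibitem[JKL]{JKL}
J.~E. Jamison, A.~Kami\'nska and P.-K. Lin, \emph{Isometries of
Musielak--Orlicz spaces II}, Studia Math. \textbf{104} (1993), 75--89.

\bibitem[Lam]{Lam}
J.~Lamperti, \emph{On the isometries of certain function-spaces}, Pacific
J. Math. \textbf{8} (1958), 459--466.

\bibitem[Poi]{Poi}
L.~P. Poitevin, \emph{Model theory of Nakano spaces}, Ph.D. thesis,
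University of Illinois at Urbana-Champaign, 2006.

\bibitem[PR]{PR}
L.~P. Poitevin and Y.~Raynaud, \emph{Ranges of positive contractive
projections in Nakano spaces}, Indag. Math. (N.S.) \textbf{19} (2008),
441--464.

\end{thebibliography}

\end{document}
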